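\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\begin{document}

\title[Local dimensions of convolution powers]{On the local dimensions of convolution powers\\ of Cantor measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\ge b\ge 3$ be integers, and let $\mu$ be the $m$-fold convolution of the Cantor measure with contraction ratio $1/b$. The set of local dimensions of $\mu$ consists of an interval and an isolated point. The problem of finding this interval goes back to Hu and Lau, and has been solved only when $m$ is small compared with $b$. We solve it for all $m$ and $b$. Both endpoints are attained at points of period one or two, and each is given by the Perron eigenvalue of an explicit matrix. The result holds for every palindromic digit polynomial with negative zeros, and it gives the exact maximal and minimal orders of the associated representation function. We also show that the multifractal spectrum is real analytic, and we find the asymptotic behavior of the endpoints as $m\to\infty$. As an application, we prove a conjecture of Hare, Hare and Matthews on the local dimensions of these measures on the torus.
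\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the local dimensions of a classical family of self-similar measures with overlaps. Throughout, $m\ge b\ge 3$ are integers, and
\[
P(z)=\sum_{j=0}^m p_jz^j=\prod_{i=1}^m(1+a_iz)\qquad(a_1,\ldots,a_m>0)
\]
is a \emph{palindromic polynomial with only negative zeros}, so that $p_j=p_{m-j}$. We put $p_j=0$ for $j\notin[0,m]$, and
\[
Q:=P(1),\qquad \xi:=\frac{m}{b-1}.
\]
Let $\mu$ be the law of $\sum_{k\ge1}X_kb^{-k}$, where the $X_k$ are independent and take the value $j$ with probability $p_j/Q$. Its support is $[0,\xi]$. Its local dimension at $t$ is
\[
\dim\mu(t)=\lim_{\delta\to0^+}\frac{\log\mu([t-\delta,t+\delta])}{\log\delta}
\]
whenever the limit exists, and $\underline{\dim}\,\mu(t)$, $\overline{\dim}\,\mu(t)$ denote the lower and upper limits. The arithmetic counterpart of $\mu$ is the representation function $r(n)$ defined by
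\[
\sum_{n\ge0}r(n)z^n=\prod_{k\ge0}P\big(z^{b^k}\big).
\]
The principal example is $P(z)=(1+z)^m$. Then $\mu$ is, up to a dilation, the $m$-fold convolution of the Cantor measure with ratio $1/b$, and $r(n)$ counts the ways of writing $n$ as an ordered sum of $m$ nonnegative integers whose base $b$ digits all lie in $\{0,1\}$. (For $m<b$ the open set condition holds and the local dimensions are classical.)

\medskip

Our first aim is to find the set of all local dimensions of $\mu$. Hu and Lau \cite{HL} discovered that for $b=3$ and $P(z)=(1+z)^m$ this set has an isolated point, so that the multifractal formalism fails, and they found the whole set for $m=3$. Shmerkin \cite{Sh} completed the determination of the extreme values for $m=4$. In general, he expressed the infimum and the supremum of the local dimensions on $(0,\xi)$ through a joint and a lower spectral radius, pointed out the difficulty of evaluating these, and gave numerical bounds. The infimum for $b=3$, $m=5$ was found in \cite{TQS}. By the work of Shmerkin and of Bruggeman, Hare and Mak \cite{BHM}, the set of local dimensions is always a closed interval together with an isolated point, and the endpoints of the interval were computed in \cite{BHM} when $m$ is small compared with $b$. Hare, Hare and Ng \cite[Example 5.15]{HHN} extended the formula for the right endpoint to $m<3(b-1)$ with $m-b$ odd. On the other hand, Hare, Hare and Matthews \cite[Section 7]{HHM1} showed by computation that the formulas for small overlap do not hold in general. To our knowledge, for each fixed $b$ the endpoints have been known for only finitely many $m$.

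\medskip

To state our results, we need some matrices and a periodic function. For an integer $0\le d\le m$, let
\[
A_d:=(p_{d+bj-i})_{|i|,|j|\le\xi},\qquad B_d:=(p_{d+bj+i})_{|i|,|j|\le\xi},
\]
where $i,j$ run over integers. Writing $\rho$ for the spectral radius, we set
\begin{equation}\label{eqLambda}
\Lambda:=\begin{cases}\rho(A_{m/2})&\text{if $m$ is even},\\ \rho(B_{(m+1)/2})&\text{if $m$ is odd},\end{cases}
\qquad
\lambda:=\begin{cases}\rho(A_{(m+b-1)/2})&\text{if $m+b$ is odd},\\ \rho(B_{(m+b)/2})&\text{if $m+b$ is even},\end{cases}
\end{equation}
and
\[
\amin:=\log_b(Q/\Lambda),\qquad \amax:=\log_b(Q/\lambda).
\]
For $k\ge0$ and $n\in\Z$, let $W_k(n)$ be the sum of those coefficients of $\prod_{0\le j<k}P(z^{b^j})$ whose exponents are congruent to $n$ modulo $b^k$. Define
\begin{equation}\label{eqg}
g(t):=\lim_{k\to\infty}\frac{W_k(\lfloor b^kt\rfloor)}{W_{k-1}(\lfloor b^kt\rfloor)},\qquad \gamma(x):=g\Big(\frac{\xi}{2}+x\Big).
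\end{equation}
These are $1$-periodic, and we also regard them as functions on $\T=\R/\Z$. Their basic properties are proved in Section \ref{sec2}.

\begin{proposition}\label{prop1}
The limit in \eqref{eqg} exists, $g$ is H\"older continuous, and $g\ge2$. The function $\gamma$ is even, nonconstant, and nonincreasing on $[0,1/2]$. It is strictly decreasing there if $m\ge3(b-1)$. Moreover, for $0\le d\le m$,
\begin{equation}\label{eqeig}
\rho(A_d)=\gamma\Big(\frac{2d-m}{2(b-1)}\Big),\qquad \rho(B_d)=\gamma\Big(\frac{2d-m}{2(b+1)}\Big).
\end{equation}
\end{proposition}

Our main theorem is the following. It is proved in Section \ref{sec3}, as are all the remaining results of this introduction.

\begin{theorem}\label{th1}
We have $\amin<\amax<\log_bQ$, and the set of local dimensions of $\mu$ is
\[
[\amin,\amax]\cup\{\log_bQ\}.
\]
The value $\log_bQ$ is taken at $0$ and $\xi$, and $\amin\le\underline{\dim}\,\mu(t)\le\overline{\dim}\,\mu(t)\le\amax$ for every $t\in(0,\xi)$. Each of $\amin$ and $\amax$ is attained at a point of period one or two under $t\mapsto bt \bmod 1$.
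\end{theorem}

\begin{remark}
For the convolution powers of the middle-third Cantor measure, Theorem \ref{th1} gives the values below. A polynomial stands for its largest real zero, and decimals are rounded.
\begin{center}
\small
\begin{tabular}{c|c|c|c|c}
$m$&$\Lambda$&$\lambda$&$\amin$&$\amax$\\ \hline
$3$&$3$&$x^2-x-3$&$0.8928$&$1.1335$\\
$4$&$6$&$5$&$0.8928$&$1.0587$\\
$5$&$x^3-10x^2-15x+45$&$x^2-6x-45$&$0.9726$&$1.0276$\\
$6$&$x^2-26x+90$&$21$&$0.9766$&$1.0143$\\
$7$&$x^3-36x^2-378x+3402$&$x^4-28x^3-630x^2+783x+3402$&$0.9938$&$1.0061$\\
$8$&$x^2-99x+1134$&$x^2-92x+594$&$0.9952$&$1.0034$
\end{tabular}
\end{center}
\end{remark}

The estimates behind Theorem \ref{th1} lose only constant factors, and so they yield the extreme orders of $r(n)$.

\begin{theorem}\label{th2}
For $X\ge\xi$, we have
\[
\max_{X\le n\le2X}r(n)\asymp X^{\log_b\Lambda},\qquad \min_{X\le n\le2X}r(n)\asymp X^{\log_b\lambda}.
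\]
The joint spectral radius of $\{A_0,\ldots,A_m\}$ is $\Lambda$, and its lower spectral radius is $\lambda$.
\end{theorem}

Let $f(\alpha)$ be the Hausdorff dimension of $\{t:\dim\mu(t)=\alpha\}$. For the $3$-fold convolution of the middle-third Cantor measure, this function was determined in \cite{LW,FLW}. A modified multifractal formalism for more general measures was established in \cite{Sh,FL}. We obtain the following regularity statement.

\begin{corollary}\label{cor1}
The function $f$ is real analytic and strictly concave on $(\amin,\amax)$. If $m\ge3(b-1)$, then $f(\amin)=f(\amax)=0$.
\end{corollary}

Our second aim concerns the torus. Let $\nu$ be the image of $\mu$ under $t\mapsto(b-1)t\bmod1$. For $P(z)=(1+z)^m$, this is the $m$-fold convolution, taken in the group $\T$, of the usual Cantor measure on $[0,1]$ with ratio $1/b$. Hare, Hare and Matthews \cite[Remark 4.17]{HHM2} conjectured, with computational support, that the supremum of the local dimensions of $\nu$ is strictly smaller than that of $\mu$ on $(0,\xi)$. We confirm this. (See Remark \ref{rem31} for the borderline case $m=b-1$.)

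\begin{theorem}\label{th3}
We have $\sup_{x\in\T}\overline{\dim}\,\nu(x)<\amax$.
\end{theorem}

Finally, the interval of local dimensions of the $m$-fold convolution shrinks to $\{1\}$ as $m\to\infty$; see \cite[Example 5.14]{HHN}. Our last theorem gives the exact rate.

\begin{theorem}\label{th4}
Fix $b$ and let $P(z)=(1+z)^m$. Put $\theta:=\prod_{k\ge1}\cos(\pi b^{-k})$, and let $\epsilon_n:=1$ for even $n$ and $\epsilon_n:=\cos\frac{\pi}{b+1}$ for odd $n$. Then there is $c=c(b)>0$ such that, as $m\to\infty$,
\[
\amin=1-\frac{2\theta^m}{\log b}\big(\epsilon_m+O(e^{-cm})\big),\qquad
\amax=1+\frac{2\theta^m}{\log b}\big(\epsilon_{m+b-1}+O(e^{-cm})\big).
\]
\end{theorem}

The proof first expresses local dimensions as Birkhoff averages of $\log g$ under $t\mapsto bt$. Such Gibbs descriptions of overlapping self-similar measures are due to Feng and Olivier \cite{FO} and to Olivier, Sidorov and Thomas \cite{OST}. One is left with a problem of ergodic optimization, like the one solved by Bousch \cite{Bo} for the cosine. Here, however, $g$ has no simple formula and need not be differentiable. We use instead the classical variation diminishing property of polynomials with negative zeros; see \cite{MSW} for the circle and \cite{GM} for refinement equations. It bounds the number of oscillations of $g(t)g(bt)$. The main observation, Lemma \ref{lemkey}, is that the dynamics already uses up all the permitted oscillations, and that an orbit better than the one of period two would create another.

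\section{The periodic function \texorpdfstring{$g$}{g}}\label{sec2}

In this section, we construct $g$, relate it to $\mu$, and prove Proposition \ref{prop1}. Except in Section \ref{sec34}, implied constants may depend on $b$ and $P$. Note that $p_0=p_m=1$. Since $\prod_ia_i=1$, the inequality of arithmetic and geometric means gives $p_j\ge\binom mj\ge3$ for $0<j<m$.

For a sequence $v=(v(n))_{n\in\Z}$, put
\[
Sv(n):=\sum_{j\in\Z}p_{n-bj}v(j).
\]
Then $W_k=S^k\one$, where $\one$ is the constant sequence. The sequence $W_k$ is positive and $b^k$-periodic, and it is invariant under $n\mapsto\xi(b^k-1)-n$. We write
\[
h:=W_1,\qquad R_kv:=S^kv/W_k,\qquad I_k(t):=\Z\cap[b^kt-\xi,\,b^kt].
\]
Observe that $h\ge2$ and that $\lfloor b^kt\rfloor\in I_k(t)$.

\subsection{Existence and product formulas}

\begin{lemma}\label{lem21}
For all $k\ge0$ and $n\in\Z$, we have $W_k(n\pm1)\le2QW_k(n)$.
\end{lemma}

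\begin{proof}
We refine the induction of \cite{HL,Sh}. Let $C_k=\max_nW_k(n+1)/W_k(n)$, so that $C_0=1$. In the sum $W_{k+1}(n+1)=\sum_jp_{n+1-bj}W_k(j)$, each term with $n+1-bj\ge1$ is at most $Q$ times the term of $W_{k+1}(n)$ with the same $j$. If $n+1=bj$, there is one more term, namely
\[
W_k(j)\le C_kW_k(j-1)\le C_kW_{k+1}(n)/p_{b-1}.
\]
Hence $C_{k+1}\le Q+C_k/2$, and $C_k\le2Q$. The other inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem22}
Let $v$ be bounded. There are a H\"older continuous function $\widetilde v$ on $\R$ and a number $\eta<1$ such that
\begin{equation}\label{eqconv}
R_kv(n)=\widetilde v(t)+O(\eta^k\|v\|_\infty)\qquad(t\in\R,\ n\in I_k(t)).
\end{equation}
For each $k\ge0$, the value $\widetilde v(t)$ lies in the convex hull of $R_kv(I_k(t))$.
\end{lemma}

\begin{proof}
Consider the Markov chain that moves from the state $n$ at level $k$ to the state $j$ at level $k-1$ with probability $p_{n-bj}W_{k-1}(j)/W_k(n)$. If it starts from $n$ at level $k$, then $R_kv(n)$ is the expected value of $R_lv$ at its state at level $l$, for any $l\le k$. The possible steps are those with $(n-m)/b\le j\le n/b$. By Lemma \ref{lem21}, their probabilities are bounded below by a positive constant. Since $\xi+m=b\xi$, every step leads from $I_k(t)$ into $I_{k-1}(t)$. So the convex hulls of the sets $R_kv(I_k(t))$ are nested.

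Run two such chains independently until they meet, and together afterwards. If their distance is at most $\xi+1$ at some level, it remains so, because $(\xi+1+m)/b\le\xi+1$. A bounded number of steps $n\mapsto\lfloor n/b\rfloor$ brings the distance down to at most $1$. Since $m\ge b$, both $n$ and $n+1$ can then move to $\lfloor n/b\rfloor$. Thus the chains meet within a bounded number of steps with probability bounded below. It follows that
\[
R_kv(n)-R_kv(n')=O(\eta^k\|v\|_\infty)\qquad(|n-n'|\le\xi+1)
\]
for some $\eta<1$. Hence the nested convex hulls shrink to a point $\widetilde v(t)$, and \eqref{eqconv} holds. If $|t-t'|\le b^{-k}$, then $I_k(t)\cup I_k(t')$ has diameter at most $\xi+1$, which gives the H\"older continuity.
\end{proof}

Since $R_kh=W_{k+1}/W_k$, the limit in \eqref{eqg} exists and
\[
g(t)=\widetilde h(bt).
\]
In particular, $g$ is H\"older continuous and $g\ge\min h\ge2$. Letting $k\to\infty$ in the identity $R_k(Sv)=R_{k+1}v\cdot R_kh$ on $I_k(bt)=I_{k+1}(t)$, we obtain the functional equation
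\begin{equation}\label{eqfe}
\widetilde{Sv}(bt)=\widetilde v(t)\,g(t).
\end{equation}
Iterating it, and using Lemma \ref{lem21} with the last assertion of Lemma \ref{lem22}, we find
\begin{equation}\label{eqGk}
G_k(t):=\prod_{0\le j<k}g(b^jt)=\widetilde{W_k}(b^kt)\asymp W_k(n)\qquad(|n-b^kt|\le2\xi).
\end{equation}

To pass to measures, put $\sigma_v:=\sum_jv(j)\mu(\cdot-j)$ and $\sigma:=\sigma_{\one}$. Thus $\sigma$ is the periodization of $\mu$.

\begin{lemma}\label{lem23}
For bounded $v$ we have $\rd\sigma_v=\widetilde v\,\rd\sigma$. Uniformly in $t\in\R$ and $k\ge0$,
\begin{equation}\label{eqgibbs}
\sigma([t-b^{-k},t+b^{-k}])\asymp Q^{-k}G_k(t).
\end{equation}
For each $t\in(0,\xi)$ the same estimate holds for $\mu$, with constants depending on $t$.
\end{lemma}

\begin{proof}
The self-similarity $\mu(A)=Q^{-1}\sum_ip_i\mu(bA-i)$ gives
\begin{equation}\label{eqref}
\sigma_v(A)=Q^{-k}\sigma_{S^kv}(b^kA)=Q^{-k}\sum_nR_kv(n)W_k(n)\mu(b^kA-n).
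\end{equation}
The $n$th measure in this sum is carried by $\{t:n\in I_k(t)\}$. By \eqref{eqconv}, therefore, $\sigma_v(A)-\int_A\widetilde v\,\rd\sigma=O(\eta^k\|v\|_\infty\sigma(A))$ for bounded Borel sets $A$. This proves the first assertion. Taking $v=\one$ in \eqref{eqref} and applying \eqref{eqGk} gives \eqref{eqgibbs}.

Finally, $\mu=\sigma_v$ when $v$ is the indicator function of $\{0\}$. In this case $S^kv(n)>0$ for $0\le n\le\xi(b^k-1)$. If $t\in(0,\xi)$, this range contains $I_k(t)$ for large $k$, so $\widetilde v(t)>0$. As $\widetilde v$ is continuous, $\mu$ and $\sigma$ are comparable near $t$.
\end{proof}

\begin{lemma}\label{lem24}
The function $\gamma$ is even, and \eqref{eqeig} holds. Moreover, if $t=\sum_{j\ge1}d_jb^{-j}$ with $d_j\in\{0,\ldots,m\}$, then
\begin{equation}\label{eqmat}
\|A_{d_k}\cdots A_{d_1}\|\asymp G_k(t).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\mu$ is invariant under $t\mapsto\xi-t$, and $h(m-n)=h(n)$. So $\sigma$ and $\sigma_h$ are invariant under $t\mapsto\xi+m-t=b\xi-t$, and so is the continuous density $\widetilde h$. Thus $g(\xi-t)=g(t)$, and $\gamma$ is even.

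If $|i|\le\xi$ and $p_{d+bj-i}\ne0$, then $|j|\le(\xi+m)/b=\xi$. Hence $A_d$ maps the vector $(W_k(n-j))_{|j|\le\xi}$ to $(W_{k+1}(bn+d-i))_{|i|\le\xi}$. The row sums of $A_{d_k}\cdots A_{d_1}$ are therefore the numbers $W_k(n-i)$, where $n=\sum_{j\le k}d_jb^{k-j}$. Now \eqref{eqmat} follows from \eqref{eqGk}.

The constant digit sequence $d,d,\ldots$ corresponds to $t=\frac{\xi}{2}+\frac{2d-m}{2(b-1)}$, a fixed point modulo $1$. This gives the formula for $\rho(A_d)$. Next, let $J$ be the matrix of the reflection $i\mapsto-i$. Then $B_d=JA_d$ and $JA_dJ=A_{m-d}$, so $B_d^2=A_{m-d}A_d$. The sequence $d,m-d,d,m-d,\ldots$ corresponds to $t=\xi/2+x$ with $x=\frac{2d-m}{2(b+1)}$, and $bt\equiv\xi/2-x\pmod1$. Thus $\rho(B_d)^2=\gamma(x)\gamma(-x)=\gamma(x)^2$.
\end{proof}

With the notation
\[
x_*:=\frac1{2(b+1)},
\]
the definition \eqref{eqLambda} now reads
\begin{equation}\label{eqLg}
\Lambda=\begin{cases}\gamma(0)&\text{if $m$ is even},\\ \gamma(x_*)&\text{if $m$ is odd},\end{cases}
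\qquad
\lambda=\begin{cases}\gamma(1/2)&\text{if $m+b$ is odd},\\ \gamma(1/2-x_*)&\text{if $m+b$ is even}.\end{cases}
\end{equation}

\subsection{Counting oscillations}

Let $F$ be a real function with a specified period $M$, defined on $\R$ or on a nonempty $M$-periodic subset of $\Z$. An interval $[s,t]$ with endpoints in the domain is an \emph{ascent} of $F$ if $F(t)>F(s)$, and a \emph{descent} if $F(t)<F(s)$. Let $V(F)$ be the supremum of the even integers $N\ge0$ for which there are points
\[
s_1<t_1\le s_2<t_2\le\cdots\le s_N<t_N\le s_1+M
\]
such that the intervals $[s_i,t_i]$ are alternately ascents and descents. The following facts are immediate from the definition.
\begin{enumerate}
\item[(V1)] $V$ is lower semicontinuous under pointwise convergence.
\item[(V2)] $V(H\circ\tau)\le V(H)$ if $\tau$ is nondecreasing and $\tau(x+M)=\tau(x)+M'$, where $M'$ is the period of $H$.
\item[(V3)] $V$ is unchanged by piecewise linear interpolation, and by applying a strictly monotone function to the values.
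\end{enumerate}

\begin{lemma}\label{lem25}
Let $v$ be a real $M$-periodic sequence. Then $V(\widetilde v)\le V(v)$, and the $bM$-periodic sequence $Sv$ satisfies $V(Sv)\le2M$.
\end{lemma}

\begin{proof}
Put $E_au(n):=u(n)+au(n-1)$. Put $Uu(n):=u(n/b)$ if $b\mid n$, and $Uu(n):=0$ otherwise. Then
\[
S=E_{a_1}\cdots E_{a_m}U.
\]
Let $u,w$ be sequences with a common period, such that $w\ge0$, $w\not\equiv0$, and $u=0$ wherever $w=0$. We regard $u/w$ as a function on $\{w>0\}$, and let $H$ be its piecewise linear interpolant. For $a>0$ and $E_aw(n)>0$,
\[
\frac{E_au(n)}{E_aw(n)}=H(\tau(n)),\qquad \tau(n):=n-\frac{aw(n-1)}{w(n)+aw(n-1)}\in[n-1,n].
\]
By (V2) and (V3),
\begin{equation}\label{eqvd}
V(E_au/E_aw)\le V(u/w).
\end{equation}
Clearly $V(Uu/Uw)=V(u/w)$, the period being multiplied by $b$. Starting from $(u,w)=(v,\one)$, we get $V(R_kv)\le V(v)$. Since $\widetilde v(t)=\lim_kR_kv(\lfloor b^kt\rfloor)$, the first assertion follows from (V1) and (V2).

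The sequence $Uv$ has at most $2M$ nonzero successive differences in a period, so $V(Uv)\le2M$. The second assertion follows from \eqref{eqvd} with constant $w$.
\end{proof}

Lemma \ref{lem25} gives $V(h)\le2$ and $V(S(h-c))\le2b$ for every constant $c$. By \eqref{eqfe}, the function associated with $S(h-c)$ by Lemma \ref{lem22} takes the value $(g(t)-c)g(bt)$ at $b^2t$. Hence, with period $1$,
\begin{equation}\label{eqV}
V(g)\le2,\qquad V\big(t\mapsto(g(t)-c)\,g(bt)\big)\le2b\quad(c\in\R).
\end{equation}

\begin{lemma}\label{lem26}
The function $\gamma$ is nonincreasing and nonconstant on $[0,1/2]$.
\end{lemma}

\begin{proof}
If the even function $\gamma$ were not monotone on $[0,1/2]$, reflection would give $V(\gamma)\ge4$, contrary to \eqref{eqV}. It remains to exclude that $\gamma$ is nondecreasing there.

Let $F(t)=\cos2\pi(t-\xi/2)$ and $\e(y)=e^{2\pi iy}$. For $|y|<1/2$, the number $\e(-my/2)P(\e(y))$ is real and nonzero, hence positive. Therefore
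\[
\int F\,\rd\mu=\prod_{k\ge1}Q^{-1}\e(-mb^{-k}/2)P(\e(b^{-k}))>0.
\]
On the other hand, \eqref{eqref} and $\rd\sigma_h=\widetilde h\,\rd\sigma$ give
\[
\int F\,\rd\mu=\int_{[0,1)}F\,\rd\sigma=\frac1Q\int_{[0,1)}\sum_{j=0}^{b-1}F\Big(\frac{t+j}b\Big)g\Big(\frac{t+j}b\Big)\,\rd\sigma(t).
\]
If $\gamma$ were nondecreasing on $[0,1/2]$, then $F$ and $g$ would be oppositely ordered. Since $\sum_jF((t+j)/b)=0$, Chebyshev's sum inequality would make the integrand nonpositive. This is a contradiction.
\end{proof}

\subsection{Intervals of constancy}

When $m$ is small, $g$ can be constant on intervals. The next lemma limits their size.

\begin{lemma}\label{lem27}
\leavevmode
\begin{enumerate}
\item[(i)] The sequence $h$ does not take the same value at three consecutive integers.
\item[(ii)] If $\widetilde h=c$ on a nonempty interval $(s,t)$ and $b(t-s)+\xi>3$, then $h=c$ on $\Z\cap(s-\xi,t)$.
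\end{enumerate}
\end{lemma}

\begin{proof}
We have $h-c=E_{a_1}\cdots E_{a_m}u_0$, where $u_0=U\one-c/Q$. The $b$-periodic sequence $u_0$ has at most two sign changes per period, counted cyclically with zeros omitted. The operator $U$ preserves this number. The operator $E_a$ does not increase it, because $E_au/(1+a)$ samples the linear interpolant of $u$ at increasing points. So every sequence $u$ obtained from $u_0$ by these operators has at most two sign changes per period. As the period is at least $3$, such a $u$ cannot have four consecutive terms of strictly alternating signs. Consequently,
\begin{equation}\label{eqzero}
\text{if $E_au=0$ on $[n_1,n_2]$ and $n_2-n_1\ge2$, then $u=0$ on $[n_1-1,n_2]$.}
\end{equation}
Three consecutive zeros of $h-c$ would thus give $m+3>b$ consecutive zeros of the nonconstant sequence $u_0$. This proves (i).

For (ii), put $v_k=S^k(h-c)$ and $\Omega_k=\Z\cap(b^ks-\xi,b^kt)$. By Lemma \ref{lem23} and \eqref{eqref}, the measure $\sigma_{v_k}$ vanishes on $(b^ks,b^kt)$. The translate $\mu(\cdot-j)$ charges this interval exactly when $j\in\Omega_k$. The number of sign changes of $v_k$ on $\Omega_k$ is bounded independently of $k$. Hence, for large $k$, there is an integer $n$ such that $(n,n+1)\subset(b^ks,b^kt)$ and $v_k$ does not change sign on $(n-\xi,n]$. These are the indices of the translates that charge $(n,n+1)$, so $v_k$ vanishes at all of them. Moving the unit interval by one to the left or right brings in only one new translate. It follows step by step that $v_k=0$ on $\Omega_k$.

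For every $k\ge1$, the hypothesis gives $|\Omega_k|\ge3$. If $v_k=0$ on $\Omega_k$, then \eqref{eqzero}, applied $m$ times, shows that $Uv_{k-1}=0$ on $\Z\cap(b^ks-b\xi,b^kt)$. That is, $v_{k-1}=0$ on $\Omega_{k-1}$. Descending to $k=0$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Only the strict monotonicity remains. Suppose that $\xi\ge3$ and that $\widetilde h$ is constant on some interval $(s,t)$. Then Lemma \ref{lem27}(ii) applies, and $(s-\xi,t)$ contains three consecutive integers. This contradicts Lemma \ref{lem27}(i).
\end{proof}

For arbitrary $m\ge b$ we shall use the following strict inequality.

\begin{lemma}\label{lem28}
We have $\Lambda\ge\gamma(1/4)>\lambda$.
\end{lemma}

\begin{proof}
Since $x_*\le1/8$, \eqref{eqLg} gives $\Lambda\ge\gamma(1/4)\ge\lambda$. Suppose that $\gamma(1/4)=\lambda$.

If $m+b$ is odd, then $m\ge b+1$ and $\gamma$ is constant on $[1/4,3/4]$. So $\widetilde h$ is constant on an interval of length $b/2$. As $b/2+\xi>3$, this contradicts Lemma \ref{lem27}.

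Now let $m+b=2d$ be even. Then $\gamma$ is constant on $[1/4,1/2-x_*]$, so $\widetilde h$ is constant on
\[
(s,t)=\big(\xi/2+d-b/4,\ \xi/2+d-bx_*\big).
\]
The number $b(t-s)=\frac{b^2(b-1)}{4(b+1)}$ equals $9/8$ for $b=3$ and exceeds $2$ for $b\ge4$. Hence Lemma \ref{lem27}(ii) applies unless $b=m=3$. The interval $(s-\xi,t)$ contains $d-1$ and $d$, so $h(d-1)=h(d)$. But $h(d+1)=h(m-d-1)=h(d-1)$, which contradicts Lemma \ref{lem27}(i).

Finally, let $b=m=3$. Then $\gamma(1/4)=\rho(A_2)\ge p_2$, whereas $\lambda=\rho(B_3)$ satisfies $\lambda^2=\lambda+p_2$. Since $p_2\ge3$, we get $\lambda<p_2$, again a contradiction.
\end{proof}

\section{Extreme values and local dimensions}\label{sec3}

In this section, we find the orbits on which $G_k$ is largest and smallest. We then deduce Theorems \ref{th1}, \ref{th2}, \ref{th3} and \ref{th4} and Corollary \ref{cor1}.

\subsection{Optimal orbits}

If the maximum of a function is attained at a fixed point, that point is an optimal orbit. The following lemma treats the opposite situation, in which the map sends the maximum to the minimum.

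\begin{lemma}\label{lemkey}
Let $Tx=bx+1/2$. Let $\phi$ be continuous, even, $1$-periodic and nonincreasing on $[0,1/2]$. Suppose that for all small $\varepsilon>0$ there are even $1$-periodic functions $\phi_\varepsilon$, converging pointwise to $\phi$ as $\varepsilon\to0$, such that $V(\phi_\varepsilon+\phi\circ T)\le2b$ and
\begin{equation}\label{eqamp}
\phi_\varepsilon(x)-\phi_\varepsilon(y)>\phi(x)-\phi(y)\qquad\text{whenever }\phi(x)>\phi(y).
\end{equation}
Then
\[
\phi(x)>\phi(x_*)\quad\Longrightarrow\quad\phi(x)+\phi(Tx)<2\phi(x_*).
\]
\end{lemma}

\begin{proof}
Put $\Phi=\phi+\phi\circ T$ and $\Phi_\varepsilon=\phi_\varepsilon+\phi\circ T$. Both are even. Since $Tx_*=1-x_*$, we have $\Phi(x_*)=2\phi(x_*)$. Suppose that the conclusion fails at $x_0$. By symmetry we may assume that $0\le x_0<x_*$. In particular, $\phi(0)>\phi(1/2)$. We shall exhibit too many oscillations on the intervals
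\[
K_j=\Big[\frac j{2b},\frac{j+1}{2b}\Big]\qquad(0\le j<b),
\]
whose union is $[0,1/2]$.

\emph{Step 1: for odd $j$, the interval $K_j$ is a descent of $\Phi$.} Across $K_j$, the function $\phi\circ T$ goes from $\phi(0)$ to $\phi(1/2)$, while $\phi$ does not increase.

\emph{Step 2: for even $j$, the interval $K_j$ contains an ascent of $\Phi$.} The map $\tau_j(y)=((j+1)/2-y)/b$ is a decreasing bijection from $[0,1/2]$ onto $K_j$, and $\phi(T\tau_jy)=\phi(y)$. Let $L_n=\tau_j^n([0,1/2])$, and let $\delta_n\ge0$ be the decrease of $\phi$ across $L_n$. Then $\delta_0>0$, and $\delta_n\to0$ by continuity. So $\delta_n<\delta_{n-1}$ for some $n\ge1$. The increment of $\Phi$ across $L_n\subset K_j$ is $\delta_{n-1}-\delta_n>0$.

\emph{Step 3: for small $\varepsilon$, the interval $K_0$ contains a descent of $\Phi_\varepsilon$ followed by an ascent.} Let
\[
x_n=\tau_0^n(x_0)=x_*+(-1/b)^n(x_0-x_*)\in K_0,\qquad D_n=\phi(x_n)-\phi(x_*).
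\]
Then $(-1)^nD_n\ge0$, $D_0>0$ and $D_n\to0$. Choose $n\ge1$ with $|D_n|<|D_{n-1}|$. The difference
\[
\Phi(x_n)-\Phi(x_*)=D_n+D_{n-1}
\]
is then nonzero, with the sign of $(-1)^{n-1}$. If $n$ is even, then $x_0<x_n<x_*$ and $\Phi(x_n)<\Phi(x_*)\le\Phi(x_0)$. So $[x_0,x_n]$ is a descent and $[x_n,x_*]$ is an ascent of $\Phi$, and hence of $\Phi_\varepsilon$. If $n$ is odd, then $x_0<x_*<x_n$, and $[x_*,x_n]$ is an ascent of $\Phi$, and hence of $\Phi_\varepsilon$. In this case $[x_0,x_*]$ is a descent of $\Phi_\varepsilon$, by \eqref{eqamp} and $\Phi(x_0)\ge\Phi(x_*)$.

The finitely many ascents and descents of Steps 1 and 2 also persist for $\Phi_\varepsilon$. Using Step 3 on $K_0$, and Steps 1 and 2 on $K_1,\ldots,K_{b-1}$, we obtain $b+1$ alternating descents and ascents of $\Phi_\varepsilon$ in $[0,1/2]$. Their mirror images in $[1/2,1]$ continue the alternation. Thus $V(\Phi_\varepsilon)\ge2b+2$, a contradiction.
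\end{proof}

Let $\mathcal M$ be the set of Borel probability measures on $\T$ that are invariant under $t\mapsto bt$.

\begin{proposition}\label{prop32}
Uniformly in $t$ and $k$,
\begin{equation}\label{eqbounds}
\lambda^k\ll G_k(t)\ll\Lambda^k.
\end{equation}
There are points $t_+$ and $t_-$, of period one or two modulo $1$, with $G_k(t_+)=\Lambda^k$ and $G_k(t_-)=\lambda^k$ for all $k$. Every $\omega\in\mathcal M$ satisfies
\begin{equation}\label{eqint}
\log\lambda\le\int\log g\,\rd\omega\le\log\Lambda.
\end{equation}
Equality on the left forces $g=\lambda$ $\omega$-almost everywhere, and equality on the right forces $g=\Lambda$ $\omega$-almost everywhere.
\end{proposition}

\begin{proof}
We first prove the statements about $\Lambda$. In the coordinate $x=t-\xi/2$, multiplication by $b$ becomes $x\mapsto bx+m/2$. If $m$ is even, then $x=0$ is a fixed point modulo $1$ and $\Lambda=\gamma(0)=\max g$, so the statements are clear.

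If $m$ is odd, the map is $T$ modulo $1$. It interchanges $x_*$ and $-x_*$, where $\gamma=\Lambda$, so we may take $t_+=\xi/2+x_*$. Put
\[
\phi=\log\gamma,\qquad\phi_\varepsilon=\log(\gamma-\varepsilon).
\]
The hypotheses of Lemma \ref{lemkey} hold by Proposition \ref{prop1} and \eqref{eqV}. Let $\psi=\max(\phi-\phi(x_*),0)$. Then
\begin{equation}\label{eqsub}
\phi(Tx)-\phi(x_*)\le\psi(Tx)-\psi(x)\qquad(x\in\T).
\end{equation}
Indeed, this is trivial if $\psi(x)=0$, and it holds strictly if $\psi(x)>0$, by Lemma \ref{lemkey}. Summing \eqref{eqsub} along an orbit gives $G_k\ll\Lambda^k$, and integrating it gives the upper bound in \eqref{eqint}. If that bound is attained, then \eqref{eqsub} is an equality almost everywhere. Hence $\psi=0$, that is $g\le\Lambda$, almost everywhere, and so $g=\Lambda$ almost everywhere.

For $\lambda$ we use the coordinate $x=t-(\xi+1)/2$, in which the map is $x\mapsto bx+(m+b-1)/2$. If $m+b$ is odd, then $\lambda=\min g$ is attained at a fixed point. If $m+b$ is even, the map is again $T$, and the preceding argument applies to
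\[
\phi(x)=-\log\gamma(x+1/2),\qquad\phi_\varepsilon(x)=-\log\big(\gamma(x+1/2)-\varepsilon\big),
\]
for which $\phi(x_*)=-\log\lambda$.
\end{proof}

\subsection{Local dimensions of \texorpdfstring{$\mu$}{mu} and extreme orders of \texorpdfstring{$r(n)$}{r(n)}}

We use two standard facts about a H\"older continuous function $F:\T\to\R$. Let $E(y)$ be the set of points at which $k^{-1}\sum_{j<k}F(b^jt)$ converges to $y$, and let $Y$ be the compact interval $\{\int F\,\rd\omega:\omega\in\mathcal M\}$. First, $E(y)$ is nonempty exactly when $y\in Y$, and then
\begin{equation}\label{eqvar}
\dim_HE(y)=\frac1{\log b}\max\Big\{\operatorname{ent}(\omega):\omega\in\mathcal M,\ \int F\,\rd\omega=y\Big\},
\end{equation}
where $\operatorname{ent}$ denotes entropy; see \cite{FFW}. Second, if $Y$ is not a single point, then $y\mapsto\dim_HE(y)$ is real analytic and strictly concave in the interior of $Y$; see \cite{PW}.

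\begin{proof}[Proof of Theorem \ref{th1} and Corollary \ref{cor1}]
Lemma \ref{lem28} and $g\ge2$ give $\Lambda>\lambda\ge2$, so $\amin<\amax<\log_bQ$. Since $\mu([0,b^{-k}))=Q^{-k}\mu([0,1))$, we have $\dim\mu(0)=\log_bQ$. The same holds at $\xi$ by symmetry.

For $t\in(0,\xi)$, Lemma \ref{lem23} shows that $\underline{\dim}\,\mu(t)$ and $\overline{\dim}\,\mu(t)$ are the lower and upper limits of
\[
\frac1k\sum_{0\le j<k}F(b^jt),\qquad F:=\log_b(Q/g).
\]
By Proposition \ref{prop32}, both lie in $[\amin,\amax]$, and $Y=[\amin,\amax]$. Since $\xi>1$, every point of $\T$ has a representative in $(0,\xi)$. So every value in $Y$ is a local dimension, the endpoints being attained at $t_+$ and $t_-$. This proves Theorem \ref{th1}.

We also see that $f(\alpha)=\dim_HE(\alpha)$ for $\alpha\in Y$, which gives the first assertion of Corollary \ref{cor1}. If $m\ge3(b-1)$, then each of the sets $\{g=\Lambda\}$ and $\{g=\lambda\}$ has at most two points in $\T$, by Proposition \ref{prop1}. By Proposition \ref{prop32}, the measures admitted in \eqref{eqvar} at either endpoint have entropy zero. This gives the second assertion.
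\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $r(n)=0$ for $n<0$. Then $r=Sr$, and $r(n)\ge1$ for $n\ge0$. Choose $k\ge0$ with $b^k\xi\le X<b^{k+1}\xi$, and let $X\le n\le2X$. The ratio $r(n)/W_k(n)=R_kr(n)$ is an average of values $r(j)$ with $j\in I_0(n/b^k)\subset[0,2b\xi]$. Thus $r(n)\asymp W_k(n)$. The interval $[X,2X]$ meets every residue class modulo $b^k$, and by \eqref{eqGk} and Proposition \ref{prop32},
\[
\max W_k\asymp\Lambda^k,\qquad\min W_k\asymp\lambda^k.
\]
This proves the first assertion. Likewise, by \eqref{eqmat}, the largest and smallest norms of a product of $k$ matrices $A_d$ are $\asymp\Lambda^k$ and $\asymp\lambda^k$. Taking $k$th roots proves the second.
\end{proof}

\subsection{Local dimensions on the torus}

\begin{proof}[Proof of Theorem \ref{th3}]
Put
\[
\chi(t):=\frac1{b-1}\sum_{i=0}^{b-2}\log g\Big(t+\frac i{b-1}\Big),\qquad\chi_0:=\min_{\omega\in\mathcal M}\int\chi\,\rd\omega.
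\]
The minimum exists by compactness. The translations by $i/(b-1)$ commute with multiplication by $b$ on $\T$, so they preserve $\mathcal M$. Hence $\chi_0\ge\log\lambda$ by \eqref{eqint}. If equality held, Proposition \ref{prop32} would give a point $t$ with $g(t+i/(b-1))=\lambda$ for every $i$. One of these $b-1$ points is within distance $1/(2(b-1))\le1/4$ of $\xi/2$ in $\T$. This would imply $\gamma(1/4)\le\lambda$, contrary to Lemma \ref{lem28}. Therefore $\chi_0>\log\lambda$.

Let $x=(b-1)t$, and let $N_k$ be the arc with center $x$ and radius $(b-1)b^{-k}$. For large $k$, its preimage in $\T$ consists of $b-1$ disjoint arcs of radius $b^{-k}$. By \eqref{eqgibbs} and the inequality of arithmetic and geometric means,
\[
\nu(N_k)\asymp Q^{-k}\sum_{i=0}^{b-2}G_k\Big(t+\frac i{b-1}\Big)\ge Q^{-k}\exp\sum_{0\le j<k}\chi(b^jt).
\]
Every limit of the empirical measures of an orbit lies in $\mathcal M$, so $\liminf_kk^{-1}\sum_{j<k}\chi(b^jt)\ge\chi_0$. Thus, for every $x\in\T$,
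\[
\overline{\dim}\,\nu(x)\le\frac{\log Q-\chi_0}{\log b}<\amax.\qedhere
\]
\end{proof}

\begin{remark}\label{rem31}
The strict inequality also holds in the borderline case $m=b-1$ with $b\ge4$, where $\mu$ has independent base $b$ digits. There the largest local dimension on $(0,1)$ is $\log_bQ$, attained at $1/(b+1)$. For every $t$, one of the points $t+i/(b-1)$ lies in $[1/3,2/3]$ modulo $1$, so its first digit $d$ has $p_d\ge3$. The averaging above then gives $\overline{\dim}\,\nu(x)\le\log_bQ-(b-1)^{-1}\log_b3$ for all $x$.
\end{remark}

\subsection{Large convolution powers}\label{sec34}

\begin{proof}[Proof of Theorem \ref{th4}]
Here $Q=2^m$, and implied constants depend only on $b$. Put $g_0:=bg/Q$. By \eqref{eqLg}, it suffices to prove that, uniformly in $t$,
\begin{equation}\label{eqcos}
g_0(t)=1+2\theta^m\big(\cos2\pi(t-\xi/2)+O(e^{-cm})\big).
\end{equation}
For $k\ge1$, the finite Fourier expansion of $W_k$ is
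\[
(b/Q)^kW_k=\sum_{-b^k/2<l\le b^k/2}\beta_lv_l,\qquad v_l(n):=\e(ln/b^k),\qquad\beta_l:=\prod_{j=1}^k\e\Big(-\frac{ml}{2b^j}\Big)\cos^m\frac{\pi l}{b^j}.
\]
The terms with $b\mid l$ add up to $(b/Q)^{k-1}W_{k-1}$. Subtract them, apply the linear map $v\mapsto\widetilde v$, and evaluate at $b^kt$. By the identity in \eqref{eqGk},
\begin{equation}\label{eqfour}
(g_0(t)-1)\prod_{1\le j<k}g_0(b^jt)=\sum_{b\nmid l}\beta_l\,\widetilde{v_l}(b^kt).
\end{equation}
The value $\widetilde{v_l}(b^kt)$ lies in the convex hull of $v_l(I_0(b^kt))$. So it has modulus at most $1$, and it equals $\e(\pm t)+O(mb^{-k})$ for $l=\pm1$. The case $k=1$ of \eqref{eqfour} gives $g_0=1+O(\cos^m(\pi/b))$.

If $b\nmid l$, then $|\cos(\pi l/b^j)|\le\cos(\pi/b^j)$ for all $j\ge1$. Suppose also that $2\le|l|\le b^k/2$, and let $j\le k$ be minimal with $b^j\ge2|l|$. Then $y=|l|/b^j$ lies in $(\frac1{2b},\frac12]$, and $b^{-j}\le y/2$. Hence
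\[
|\beta_l|\le\kappa^m|\beta_1|,\qquad\kappa:=\max_{1/(2b)\le y\le1/2}\frac{\cos\pi y}{\cos(\pi y/2)}<1.
\]
Choose $k$ with $\kappa^{-m/2}\le b^k<b\kappa^{-m/2}$. Then $\beta_{\pm1}=\e(\mp\xi/2)\theta^m(1+O(mb^{-k}))$, and the right-hand side of \eqref{eqfour} equals
\[
2\theta^m\big(\cos2\pi(t-\xi/2)+O(m\kappa^{m/2})\big).
\]
Since $k=O(m)$, the product on the left is $1+O(m\cos^m(\pi/b))$. This proves \eqref{eqcos}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo}
T.~Bousch.
\newblock Le poisson n'a pas d'ar\^etes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 36:489--508, 2000.

\bibitem{BHM}
C.~Bruggeman, K.~E. Hare, and C.~Mak.
\newblock Multifractal spectrum of self-similar measures with overlap.
\newblock {\em Nonlinearity}, 27:227--256, 2014.

\bibitem{FFW}
A.-H. Fan, D.-J. Feng, and J.~Wu.
\newblock Recurrence, dimension and entropy.
\newblock {\em J. London Math. Soc. (2)}, 64:229--244, 2001.

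\bibitem{FL}
D.-J. Feng and K.-S. Lau.
\newblock Multifractal formalism for self-similar measures with weak separation condition.
\newblock {\em J. Math. Pures Appl.}, 92:407--428, 2009.

\bibitem{FLW}
D.-J. Feng, K.-S. Lau, and X.-Y. Wang.
\newblock Some exceptional phenomena in multifractal formalism: Part II.
\newblock {\em Asian J. Math.}, 9:473--488, 2005.

\bibitem{FO}
D.-J. Feng and E.~Olivier.
\newblock Multifractal analysis of weak Gibbs measures and phase transition---application to some Bernoulli convolutions.
\newblock {\em Ergodic Theory Dynam. Systems}, 23:1751--1784, 2003.

\bibitem{GM}
T.~N.~T. Goodman and C.~A. Micchelli.
\newblock On refinement equations determined by P\'olya frequency sequences.
\newblock {\em SIAM J. Math. Anal.}, 23:766--784, 1992.

\bibitem{HHM1}
K.~E. Hare, K.~G. Hare, and K.~R. Matthews.
\newblock Local dimensions of measures of finite type.
\newblock {\em J. Fractal Geom.}, 3:331--376, 2016.

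\bibitem{HHM2}
K.~E. Hare, K.~G. Hare, and K.~R. Matthews.
\newblock Local dimensions of measures of finite type on the torus.
\newblock {\em Asian J. Math.}, 23, 2019. Numbering as in arXiv:1607.03515.

\bibitem{HHN}
K.~E. Hare, K.~G. Hare, and M.~K.~S. Ng.
\newblock Local dimensions of measures of finite type II: Measures without full support and with non-regular probabilities.
\newblock {\em Canad. J. Math.}, 70, 2018. Numbering as in arXiv:1603.02244.

\bibitem{HL}
T.-Y. Hu and K.-S. Lau.
\newblock Multifractal structure of convolution of the Cantor measure.
\newblock {\em Adv. in Appl. Math.}, 27:1--16, 2001.

\bibitem{LW}
K.-S. Lau and X.-Y. Wang.
\newblock Some exceptional phenomena in multifractal formalism: Part I.
\newblock {\em Asian J. Math.}, 9:275--294, 2005.

\bibitem{MSW}
J.~C. Mairhuber, I.~J. Schoenberg, and R.~E. Williamson.
\newblock On variation diminishing transformations on the circle.
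\newblock {\em Rend. Circ. Mat. Palermo (2)}, 8:241--270, 1959.

\bibitem{OST}
E.~Olivier, N.~Sidorov, and A.~Thomas.
\newblock On the Gibbs properties of Bernoulli convolutions related to $\beta$-numeration in multinacci bases.
\newblock {\em Monatsh. Math.}, 145:145--174, 2005.

\bibitem{PW}
Ya.~Pesin and H.~Weiss.
\newblock The multifractal analysis of Birkhoff averages and large deviations.
\newblock In {\em Global analysis of dynamical systems}, pages 419--431. Institute of Physics, Bristol, 2001.

\bibitem{Sh}
P.~Shmerkin.
\newblock A modified multifractal formalism for a class of self-similar measures with overlap.
\newblock {\em Asian J. Math.}, 9:323--348, 2005.

\bibitem{TQS}
Vu Thi Hong Thanh, Nguyen Ngoc Quynh, and Le Xuan Son.
\newblock The extreme value of local dimension of convolution of the Cantor measure.
\newblock {\em VNU J. Sci. Math. Phys.}, 25, 2009.

\end{thebibliography}
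\end{document}
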